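\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}

\title{Representatives of formal power series and the o-minimality theorem of Rolin, Sanz and Sch\"afke}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rolin, Sanz and Sch\"afke gave conditions under which a solution of an analytic differential system, near an irregular singular point, generates an o-minimal and model complete structure together with the restricted analytic functions. We give a short proof of their theorem under the same hypotheses.

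We construct a ring of smooth germs that contains exactly one representative of each formal power series and is stable under composition with the solution. The functions that preserve this ring are easily seen to form a quasi-analytic class. The construction needs a transcendence statement, which we reduce by linear algebra to Watson's lemma for a single series.
\end{abstract}

\section{Introduction}

Let $p\geq1$, and let $A$ be real analytic on an open neighborhood $\Omega$ of $0\in\R^{1+r}$, with $A(0,0)=0$. We study the system
\begin{equation}\label{sys}
x^{p+1}\frac{dy}{dx}=A(x,y),\qquad y\in\R^r .
\end{equation}
Throughout, $H=(H_1,\dots,H_r):(0,\eps]\to\R^r$ is a solution, with graph in $\Omega$, that has an asymptotic expansion $\hH\in x\R[[x]]^r$ as $x\to0^+$.

One may ask whether $H$ is non-oscillating, that is, whether $f(x,H(x))$ has constant sign near $0^+$ for each analytic germ $f$ (see \cite{CMS}). It is much more to ask that the structure $\R_{an,H}$ generated by $H$ and the restricted analytic functions be o-minimal. For $r=1$, o-minimality comes from pfaffian geometry \cite{Wil,LR}. For $r=4$ it can fail even if $H$ is non-oscillating \cite{RSS}.

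The main theorem of Rolin, Sanz and Sch\"afke \cite{RSS} says that $\R_{an,H}$ is o-minimal and model complete if the eigenvalues of $\partial_yA(0,0)$ are nonzero, have distinct arguments, and each carry a nontrivial Stokes phenomenon. It is Theorem~\ref{main} below. As in \cite{RSS}, we obtain it from two statements, but we prove both differently.

The first, Theorem~\ref{thmA}, passes from quasi-analyticity in one variable to o-minimality. In \cite{RSS} this requires a description of all germs built from $H$ by composition, implicit functions and division. The description uses a calculus of divided differences and a delicate analysis of their jets along formal arcs. We never describe these germs. We only check that each of the three operations preserves a certain ring of arcs.

The second, Theorem~\ref{thmB}, says that the components of the series $\hH(P(t))$, for suitable polynomials $P$, satisfy no analytic relation. In \cite{RSS} all these series are summed at once, at different levels, and the resulting exponentials are compared by means of the Ramis--Sibuya theorem and the relative Watson lemma. We show by a formal argument that a relation would force a relation for a single $P$. Only $\hH$ itself then has to be summed.

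We rely on the general o-minimality theorem for quasi-analytic classes \cite{RSW} and on classical facts about summation. Both are also used in \cite{RSS}, and no result of that paper is assumed. Section 2 states the results and discusses earlier work. Section 3 proves Theorem~\ref{thmA} and Section 4 proves Theorem~\ref{thmB}.

\section{Results}

\subsection{Preliminaries}

For o-minimal structures we refer to \cite{vdD}. Parameters are allowed, and a function is extended by $0$ outside its domain when it is used to generate a structure. In particular $H(0)=0$. A set is \emph{existential} in a structure if it can be obtained from semialgebraic sets and the graphs of the generators by products, finite unions, finite intersections and coordinate projections. The structure is \emph{model complete} if all its definable sets are existential.

``Smooth'' means $C^\infty$, and a smooth function is \emph{flat} at a point if its Taylor series there is zero.

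\begin{theorem}[Rolin, Speissegger, Wilkie {\cite[\S3 and \S5]{RSW}}]\label{rsw}
For each open $U\subset\R^m$, $m\geq1$, let $\CC(U)$ be an algebra of smooth functions on $U$ containing the polynomials. Suppose that $\CC$ is stable under restriction, composition and partial derivatives, and that every germ $f$ of $\CC$ at $0\in\R^m$ satisfies:
\begin{enumerate}
\item[(1)] if $f$ is flat at $0$, then $f=0$;
\item[(2)] if $m>1$ and $f(0)=0\neq\partial_mf(0)$, the implicit function defined by $f=0$ is a germ of $\CC$;
\item[(3)] if $f$ vanishes on $\{x_1=0\}$, then $f/x_1$ is a germ of $\CC$.
\end{enumerate}
Let $\R_\CC$ be the structure generated by the functions $f|_{[-1,1]^m}$ with $f\in\CC(U)$ and $U\supset[-1,1]^m$. Then $\R_\CC$ is o-minimal, model complete and polynomially bounded.
\end{theorem}

The hypotheses in \cite{RSW} are phrased for functions on compact boxes. They hold for the restrictions of the above functions to such boxes.

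Let $\EE$ be the ring of germs at $0$ of smooth functions on intervals $[0,\delta)$. We write $\hat\gamma$ for the Taylor series of $\gamma\in\EE$. The components of $H$ belong to $\EE$, by Lemma~\ref{smooth}. For $u$ in $\EE$ or in $\R[[t]]$, let $J_ku$ be its Taylor polynomial of order $k\geq0$, and define $T_ku$ by
\[
u=J_ku+t^k\,T_ku .
\]
Then $T_ku$ vanishes at $0$, we have $T_lT_k=T_{k+l}$, and
\begin{equation}\label{raise}
T_ku=t\,(c+T_{k+1}u),
\end{equation}
where $c$ is the Taylor coefficient of $t^{k+1}$ in $u$.

\begin{definition}
Let $u=(u_a)_{a\in I}$ be a family in $\R[[t]]$, and let $T_ku=(T_ku_a)_{a\in I}$. We denote by $\R\{t,z\}$ the ring of convergent series in $t$ and finitely many of the variables $z_a$, $a\in I$. The family $u$ is \emph{free} if, for all $k\geq0$ and $F\in\R\{t,z\}$,
\[
F(t,T_ku)=0\ \Longrightarrow\ F=0 .
\]
We put $\langle u\rangle=\{F(t,T_ku): k\geq0,\ F\in\R\{t,z\}\}$, and use the same notation for families in $\EE$.
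\end{definition}

By (\ref{raise}), finitely many elements of $\langle u\rangle$ can always be written with a common $k$. Hence $\langle u\rangle$ is a ring that contains $t$ and the $u_a$ and is stable under analytic functions.

\subsection{Statement of the results}

Call $P\in\R[t]$ \emph{short} if $P=at^\nu+(\text{higher terms})$ with $a>0$, $\nu\geq1$ and $\deg P<(p+1)\nu$. Consider the families
\[
\ZZ=(H_i\circ P)_{i,P},\qquad \widehat\ZZ=(\hH_i\circ P)_{i,P},
\]
where $1\leq i\leq r$ and $P$ runs over all short polynomials. We say that $H$ satisfies (QA) if, for all $k\geq0$ and all convergent $F$,
\begin{equation}\tag{QA}
F(t,T_k\widehat\ZZ)=0\ \Longrightarrow\ F(t,T_k\ZZ)=0 .
\end{equation}

\begin{theorem}\label{thmA}
If $H$ satisfies {\rm(QA)}, then $\R_{an,H}$ is o-minimal, model complete and polynomially bounded.
\end{theorem}

The hypotheses of \cite{RSS} on the system are the following.
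\begin{enumerate}
\item[(a)] The eigenvalues $\lambda_1,\dots,\lambda_r$ of $\partial_yA(0,0)$ are nonzero, and their arguments are pairwise distinct modulo $2\pi$.
\item[(b)] For each $i$, some direction $\theta$ with $p\theta\equiv\arg\lambda_i\pmod{2\pi}$ has a nonzero Stokes coefficient.
\end{enumerate}
The Stokes coefficients are recalled in Subsection 4.1.

\begin{theorem}\label{thmB}
Under {\rm(a)} and {\rm(b)}, the family $\widehat\ZZ$ is free.
\end{theorem}

If $\widehat\ZZ$ is free, then (QA) holds trivially. The two theorems therefore give the main result of \cite{RSS}.

\begin{theorem}\label{main}
Assume {\rm(a)} and {\rm(b)}. For every solution $H:(0,\eps]\to\R^r$ of {\rm(\ref{sys})} with $H\sim\hH$ as $x\to0^+$, the structure $\R_{an,H}$ is o-minimal and model complete. It is also polynomially bounded.
\end{theorem}

Here is an outline of the proofs. Free families have an exchange property (Lemma~\ref{exchange}), so a maximal free family $u$ generates all of $\R[[t]]$. Lifting its members to smooth germs gives a ring $\KK\subset\EE$ that the Taylor map identifies with $\R[[t]]$. Under (QA), the lifts can be chosen so that $\KK$ is stable under $H$. Each function built from $H$ then sends arcs in $\KK$ to $\KK$. Indeed, the element of $\KK$ with the right Taylor series solves the equation that defines the function, because the error is a flat element of $\KK$. Theorem~\ref{rsw} now gives Theorem~\ref{thmA}.

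For Theorem~\ref{thmB}, we express finitely many series $\hH(P_j)$ in terms of a maximal free subfamily of their components. The tangent space of this parametrization is invariant under the variational equation. The exponential parts of that equation are pairwise distinct, so the tangent space splits according to $j$. This leaves a relation for a single $P_j$, which (b) excludes.

\subsection{Relation to earlier work}

Theorem~\ref{thmA} contains \cite[Theorem 2.2]{RSS}. The hypothesis there, strong quasi-analyticity, is the implication (QA) with $(T_kH_i)\circ P$ in place of $T_k(H_i\circ P)$, required for a larger set of polynomials. It implies (QA), since
\begin{equation}\label{commute}
T_k(H_i\circ P)=T_k\big((J_kH_i)\circ P\big)+(P/t)^k\,(T_kH_i)\circ P
\end{equation}
and the same identity holds for $\hH_i$. Theorem~\ref{thmB} is the strong analytic transcendence of \cite[Theorem 2.4$'$]{RSS} in this notation. Le Gal, Sanz and Speissegger \cite{LSS}, from whom we take the word ``short'', prove such transcendence for another class of systems. They use multisummability, and they quote \cite{RSS} for the passage to o-minimality.

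Several steps below are due to \cite{RSS} and are reproved here: Lemmas~\ref{smooth} and~\ref{flow}, the ramification $H(x^2)$, testing quasi-analyticity on lines, and subtracting two sums of a relation across a singular direction. The plan of applying \cite{RSW} is also theirs.

That the Taylor map in one variable has a section which is an algebra homomorphism is an old result; see Reichard \cite{Rei}, Shiota \cite{Shi} and van der Put \cite{vdP}. Lemma~\ref{exchange} is a form of the Hensel--Tougeron implicit function theorem \cite{Tou}. Linearizing a relation to obtain a differential submodule is the method of Ax \cite{Ax}. As far as we know, what is new here is the use of an $H$-stable section to produce the quasi-analytic class, and the reduction of Theorem~\ref{thmB} to one polynomial.

\section{Quasi-analyticity and model completeness}

In this section we prove Theorem~\ref{thmA}. Conditions (a) and (b) are not used.

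\subsection{Three general lemmas}

Differentiating (\ref{sys}) repeatedly gives analytic maps $A_l$ on $\Omega$ such that
\begin{equation}\label{der}
x^{(p+1)l}H^{(l)}(x)=A_l(x,H(x)).
\end{equation}

\begin{lemma}\label{smooth}
The map $H$ is smooth on $[0,\eps]$. Its Taylor series at $0$ is $\hH$, which is therefore a formal solution of {\rm(\ref{sys})}.
\end{lemma}

\begin{proof}
By (\ref{der}), each $H^{(l)}$ has an asymptotic expansion in $\R((x))^r$. Asymptotic expansions can be integrated, so by induction on $l$ this expansion is $\hH^{(l)}$. In particular all derivatives of $H$ have limits at $0$.
\end{proof}

\begin{lemma}\label{flow}
For each $\tau_0\in\R$ there is a map $\Psi$, analytic near $(\tau_0,0,0)$, such that
\[
H(x+x^{p+1}\tau)=\Psi(\tau,x,H(x))
\]
for $\tau$ near $\tau_0$ and small $x\geq0$.
\end{lemma}

\begin{proof}
As a function of $\tau$, the left side solves
\[
\frac{dw}{d\tau}=(1+x^p\tau)^{-p-1}A(x+x^{p+1}\tau,w),\qquad w(0)=H(x).
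\]
For $x=0$ this regular equation has the solution $w=0$ on all of $\R$. So for $(x,y)$ small, the solution $\Psi(\tau,x,y)$ with initial value $y$ exists for $|\tau|\leq|\tau_0|+1$ and is analytic in all its arguments. The identity follows from uniqueness.
\end{proof}

\begin{lemma}[Exchange]\label{exchange}
Let $u$ be a free family and let $v\in\R[[t]]$. If $(u,v)$ is not free, then $v\in\langle u\rangle$.
\end{lemma}

\begin{proof}
Choose $k$ and a convergent $F(t,z,y)\neq0$ with $F(t,w,s)=0$, where $w=T_ku$ and $s=T_kv$. Applying the freeness of $u$ to the coefficients of the powers of $y$, we see that $F(t,w,y)\neq0$ in $\R[[t,y]]$. By Taylor's formula, some $y$-derivative of $F$ is nonzero at $(t,w,s)$. After replacing $F$ by one of its $y$-derivatives, we may thus assume that
\[
F(t,w,s)=0,\qquad \partial_yF(t,w,s)=c\,t^{e-1}+\cdots\qquad(c\neq0,\ e\geq1).
\]
Consider the convergent series
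\[
G(t,z,y)=F(t,\ J_{2e}w+t^{2e}z,\ J_es+t^ey).
\]
The last two arguments differ from $w$ and $s$ by $t^{2e}(z-T_{2e}w)$ and $t^e(y-T_es)$. Expanding $F$ at $(t,w,s)$ gives
\[
G\equiv\partial_yF(t,w,s)\,t^e(y-T_es)\equiv c\,t^{2e-1}y\pmod{t^{2e}} .
\]
So $t^{1-2e}G$ is convergent and congruent to $cy$ modulo $t$. By the analytic implicit function theorem, it is a unit times $y-\phi(t,z)$, with $\phi$ convergent. Since $G(t,T_{2e}w,T_es)=0$, we get $T_{k+e}v=\phi(t,T_{k+2e}u)$. Hence $v\in\langle u\rangle$.
\end{proof}

\subsection{A ring of representatives}

From now until the end of Section 3 we assume (QA).

\begin{proposition}\label{ring}
There is a subring $\KK$ of $\EE$, containing $\R[t]$, such that:
\begin{enumerate}
\item[{\rm(K1)}] the Taylor map $\KK\to\R[[t]]$ is bijective;
\item[{\rm(K2)}] $f\circ\gamma\in\KK$ whenever $\gamma\in\KK^m$ and $f$ is analytic near $\gamma(0)$;
\item[{\rm(K3)}] $H\circ\gamma\in\KK^r$ whenever $\gamma\in\KK$, $\gamma\geq0$ and $\gamma(0)=0$.
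\end{enumerate}
\end{proposition}

\begin{proof}
By Zorn's lemma, choose a maximal free subfamily $u^0$ of $\widehat\ZZ$ and extend it to a maximal free family $u$ in $\R[[t]]$. Lift $u^0$ to the corresponding subfamily $U^0$ of $\ZZ$. Lift the other members of $u$ to $\EE$ arbitrarily, by Borel's theorem. Call the lifted family $U$ and put $\KK=\langle U\rangle$. Then (K2) holds.

The Taylor map sends $F(t,T_kU)$ to $F(t,T_ku)$. It is injective on $\KK$ because $u$ is free. It is surjective because $\langle u\rangle=\R[[t]]$, by maximality and Lemma~\ref{exchange}. This is (K1).

If $P$ is short, Lemma~\ref{exchange} gives $\hH_i\circ P=F(t,T_ku^0)$ for some $F$ and $k$. By (QA), $H_i\circ P=F(t,T_kU^0)\in\KK$. Now let $\gamma\neq0$ be as in (K3). By (K1), $\hat\gamma\neq0$. Put $\nu=\val\hat\gamma$. Then $P=J_{(p+1)\nu-1}\gamma$ is short and $P^{p+1}$ divides $\hat\gamma-P$. By (K1) again, $\gamma=P+P^{p+1}\tau$ for some $\tau\in\KK$. Lemma~\ref{flow} and (K2) give
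\[
H\circ\gamma=\Psi(\tau,P,H\circ P)\in\KK^r.\qedhere
\]
\end{proof}

\subsection{The class $\CC$}

\begin{definition}
A smooth function $f$ on an open set $U\subset\R^m$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $f\circ\gamma\in\KK$ for all $\gamma\in\KK^m$ with $\gamma(0)\in U$, and
\item[(ii)] the graph of $f$ over each compact box in $U$ is existential in $\R_{an,H}$.
\end{enumerate}
We let $\CC(U)$ be the set of smooth functions on $U$ all of whose partial derivatives, of every order $\geq0$, are admissible.
\end{definition}

Both conditions are local. Analytic functions are admissible by (K2), and compositions of admissible maps are clearly admissible. Hence so are sums, products, and reciprocals of nowhere vanishing admissible functions.

\begin{lemma}\label{closure}
A smooth function $g$ is admissible in each of the following cases.
\begin{enumerate}
\item[{\rm(1)}] The graph of $g:U\to J$ is the zero set of an admissible function $F$ on $U\times J$, where $J$ is an open interval.
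\item[{\rm(2)}] For some $N$ the function $f=x_1^Ng$ is admissible on $U$, and $g$ agrees on $U\cap\{x_1=0\}$ with an admissible function $g_0$ on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (ii) is read off from the descriptions of the graph. In case (1) it is given by $F(x,y)=0$. In case (2) it is given by
\[
\big(x_1\neq0\text{ and }x_1^Ny=f(x)\big)\quad\text{or}\quad\big(x_1=0\text{ and }y=g_0(x)\big).
\]
For (i), take $\gamma\in\KK^m$ with $\gamma(0)\in U$. Let $\eta\in\KK$ have the same Taylor series as $g\circ\gamma$.

In case (1), $F(\gamma,\eta)$ lies in $\KK$ and is flat. So it is zero, and $g\circ\gamma=\eta$.

In case (2), if $\gamma_1=0$ then $g\circ\gamma=g_0\circ\gamma\in\KK$. Otherwise $\gamma_1$ is not flat, so it has no zeros for small $t>0$. The germ $\gamma_1^N\eta-f\circ\gamma$ lies in $\KK$ and is flat. So it is zero, and again $g\circ\gamma=\eta$.
\end{proof}

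\begin{proposition}\label{class}
The class $\CC$ satisfies the hypotheses of Theorem~\ref{rsw}. It contains all analytic functions and the components of $h(x)=H(x^2)$, $|x|<\sqrt\eps$.
\end{proposition}

\begin{proof}
By the Leibniz and chain rules, the $\CC(U)$ are algebras that contain the analytic functions and are stable under restriction, composition and derivatives.

\emph{Quasi-analyticity.} Let $f\in\CC(U)$ be flat at $0$, where $U$ is a ball centered at $0$. Fix $v\in U$, and let $s_0$ be the largest number in $[0,1]$ such that $f(sv)=0$ for $0\leq s\leq s_0$. The germ $t\mapsto f((s_0+t)v)$ is flat, and it lies in $\KK$ by (i). So it is zero. This forces $s_0=1$, whence $f(v)=0$.

\emph{Implicit functions.} Let $F$ be in $\CC$ with $F(0)=0\neq\partial_yF(0)$. Near $0$, the implicit function $g$ is admissible by Lemma~\ref{closure}(1). Its derivatives are polynomials in the functions $(\partial^\alpha F)(x,g(x))$ and $1/\partial_yF(x,g(x))$, so they are admissible too.

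\emph{Division.} Let $f$ be in $\CC$ and vanish on $\{x_1=0\}$. Then $g=f/x_1$ is smooth near $0$. For each multi-index $\alpha$, the function $x_1^{\alpha_1+1}\partial^\alpha g$ is a polynomial in $x_1$ and the derivatives of $f$. On $\{x_1=0\}$ we have $\partial^\alpha g=\partial_1\partial^\alpha f/(\alpha_1+1)$. So $\partial^\alpha g$ is admissible by Lemma~\ref{closure}(2).

\emph{The map $h$.} It is smooth by Lemma~\ref{smooth} and analytic away from $0$. Its components satisfy (i) by (K2) and (K3), and they obviously satisfy (ii). By (\ref{der}), each component of $x^{2(p+1)l}h^{(l)}(x)$ is an analytic function of $(x,h(x))$. Lemma~\ref{closure}(2), with $g_0$ constant, shows that the components of $h^{(l)}$ are admissible.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

By Proposition~\ref{class} and Theorem~\ref{rsw}, the structure $\R_\CC$ is o-minimal, model complete and polynomially bounded. It defines the restricted analytic functions. It also defines $H$: on $(0,\eps/2]$ by means of $h$, and on $[\eps/2,\eps]$ because $H$ extends analytically to a neighborhood of that interval. So each set definable in $\R_{an,H}$ is definable in $\R_\CC$, and $\R_{an,H}$ is o-minimal and polynomially bounded.

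Such a set is moreover existential in $\R_\CC$. By (ii), the graphs of the generators of $\R_\CC$ are existential in $\R_{an,H}$. Hence the set is existential in $\R_{an,H}$, which proves model completeness.\qed

\section{Freeness of the formal solution}

In this section we assume (a) and (b) and prove Theorem~\ref{thmB}.

\subsection{Background on summation}

Since $\partial_yA(0,0)$ is invertible, $\hH$ is the only formal solution of (\ref{sys}) without constant term. We need four classical facts. The first three are those that enter the definition of the Stokes coefficients.

\begin{enumerate}
\item[(S1)] The variational equation $x^{p+1}v'=\partial_yA(x,\hH(x))\,v$ has formal solutions
\[
\hG_i(x)\,e^{q_i(x)}x^{\alpha_i},\qquad 1\leq i\leq r .
\]
Here the $\hG_i$ are the columns of a matrix in $\mathrm{GL}_r(\C[[x]])$, $\alpha_i\in\C$, and $q_i$ is a polynomial in $1/x$ with leading term $-\lambda_i/(px^p)$. See \cite[\S\S11--12]{Was}.

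\item[(S2)] The series $\hH$ is $p$-summable in every direction, except possibly the directions $\theta$ with $p\theta\equiv\arg\lambda_i\pmod{2\pi}$ for some $i$ \cite{RS,Bra}. For such a $\theta$, let $H^+$ and $H^-$ be the sums in directions just above and just below $\theta$. Each is a holomorphic solution of (\ref{sys}) on a sector of opening greater than $\pi/p$ containing the direction $\theta$, and has there the Gevrey expansion $\hH$ of order $1/p$.

\item[(S3)] Near this direction $\theta$,
\[
H^+(x)-H^-(x)=c\,G_i(x)\,e^{q_i(x)}x^{\alpha_i},\qquad G_i\sim\hG_i .
\]
The constant $c$ is the \emph{Stokes coefficient} of $\theta$.

\item[(S4)] Gevrey expansions of order $1/p$ are preserved by $T_k$ and by substitution into convergent series, after slightly shrinking the sector. A holomorphic function with zero Gevrey expansion of order $1/p$ on a sector of opening greater than $\pi/p$ is zero (Watson's lemma). See \cite{Mal}.
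\end{enumerate}

We recall why only one exponential occurs in (S3). On a sector bisected by $\theta$ and of opening slightly less than $\pi/p$, the difference $H^+-H^-$ solves a linear system asymptotic to the variational equation. There the formal solutions in (S1) lift to a basis of true solutions \cite[\S12]{Was}. The difference is bounded, whereas by (a) each $e^{q_l}$ with $l\neq i$ is exponentially large on some ray of the sector.

\subsection{The case of one polynomial}

The next lemma is the only place where (b) and summation are used.

\begin{lemma}\label{one}
If $P$ is short and $1\leq i\leq r$, then $\hH_i\circ P\notin\big\langle(\hH_l\circ P)_{l\neq i}\big\rangle$.
\end{lemma}

\begin{proof}
Suppose the contrary. By (\ref{commute}), there are $k$ and a convergent $R$ such that
\[
\hH_i\circ P=R\big(t,((T_k\hH_l)\circ P)_{l\neq i}\big).
\]
Write $P=s^\nu$, where $s$ is a real analytic coordinate at $t=0$, and write $R=\sum_{e=0}^{\nu-1}s^eR_e(s^\nu,z)$. Keeping only the powers of $s$ whose exponent is divisible by $\nu$, we obtain $F(x,T_k\hH)=0$, where
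\[
F(x,z)=J_k\hH_i(x)+x^kz_i-R_0\big(x,(z_l)_{l\neq i}\big).
\]
The row vector $\widehat D=\partial_zF(x,T_k\hH)$ is nonzero, since its $i$-th entry is $x^k$. So $\widehat D\,\hG_\mu\neq0$ for some $\mu$. By (b), choose a direction $\theta$ for $\lambda_\mu$ with Stokes coefficient $c\neq0$.

By (S2) and (S4), both $F(x,T_kH^+)$ and $F(x,T_kH^-)$ vanish identically. Subtracting them near the direction $\theta$ gives $D\,(H^+-H^-)=0$, where
\[
D(x)=\int_0^1\partial_zF\big(x,\ \xi\,T_kH^++(1-\xi)\,T_kH^-\big)\,d\xi\ \sim\ \widehat D .
\]
By (S3), $D\,G_\mu=0$. Taking asymptotic expansions gives $\widehat D\,\hG_\mu=0$, a contradiction.
\end{proof}

\subsection{Invariant subspaces of the variational equation}

Fix distinct short polynomials $P_1,\dots,P_n$ and put $Z_{ij}=\hH_i\circ P_j$. We call the set of indices $(i,j)$ with a given $j$ the $j$-th \emph{block}. The vector $Z=(Z_{ij})$ solves $Z'=B(t,Z)$, where the $j$-th block of $B$ is
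\[
B_j(t,y)=P_j'\,P_j^{-p-1}A(P_j,y_j),\qquad y=(y_1,\dots,y_n)\in(\R^r)^n .
\]
The matrix $L=\partial_yB(t,Z)$ is block diagonal. For $v\in\C((t))^{rn}$ put $\nabla v=v'-Lv$.

\begin{lemma}\label{split}
Every $\C((t))$-subspace $V$ of $\C((t))^{rn}$ with $\nabla V\subset V$ is stable under the projections onto the blocks.
\end{lemma}

\begin{proof}
Let $e_{ij}$ be the vector equal to $\hG_i\circ P_j$ in block $j$ and zero in the other blocks. By (S1), these vectors form a basis, and
\[
\nabla e_{ij}=-\ell_{ij}\,e_{ij},\qquad \ell_{ij}=(q_i\circ P_j)'+\alpha_iP_j'/P_j .
\]

We claim that $q_i\circ P_j-q_l\circ P_m$ has a pole if $(i,j)\neq(l,m)$. Write $P_j=a_jt^{\nu_j}+\cdots$, so that $q_i\circ P_j$ has leading term $-\lambda_i\,p^{-1}a_j^{-p}\,t^{-p\nu_j}$. By (a) and the positivity of the $a_j$, the two leading terms cancel only if $i=l$, $a_j=a_m$ and $\nu_j=\nu_m=\nu$. In that case $P_j^{-d}-P_m^{-d}$ has valuation $\val(P_j-P_m)-(d+1)\nu$ for each $d\geq1$. Hence
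\[
\val(q_i\circ P_j-q_i\circ P_m)=\val(P_j-P_m)-(p+1)\nu .
\]
This is negative because $P_j$ and $P_m$ are short and distinct, which proves the claim. It follows that $\ell_a-\ell_b$ has a pole of order at least $2$ for any two distinct indices $a,b$.

Now take the reduced echelon basis of $V$ with respect to $(e_a)$. Let $v=e_a+\sum_bc_be_b$ be one of its vectors, where $b$ runs over the non-pivot indices. The vector
\[
\nabla v+\ell_av=\sum_b\big(c_b'+(\ell_a-\ell_b)c_b\big)e_b
\]
lies in $V$ and has no pivot coordinates, so it is zero. The logarithmic derivative of a nonzero Laurent series has at most a simple pole, so every $c_b$ is zero. Thus $V$ is spanned by some of the $e_a$, and each $e_a$ is supported in one block.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

It suffices to show that each finite family $Z$ as above is free. Let $u=(Z_a)_{a\in I}$ be a maximal free subfamily. By Lemma~\ref{exchange}, there are $k$ and a vector $\Phi$ of series in $\R\{t,z\}$ such that
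\[
Z=\Phi(t,w),\qquad w=T_ku,\qquad \Phi_a=J_kZ_a+t^kz_a\quad(a\in I).
\]
The rows of $Z'=B(t,\Phi(t,w))$ indexed by $I$ give $w'=X(t,w)$, where $X$ has entries in $\R\{t,z\}[1/t]$. Therefore the identity
\[
\partial_t\Phi+\partial_z\Phi\cdot X=B(t,\Phi)
\]
holds at $z=w$. Since $u$ is free, it holds in $\R\{t,z\}[1/t]$. We differentiate it with respect to $z$ and then set $z=w$. For the matrix $M=\partial_z\Phi(t,w)$ this gives
\[
M'+M\,\partial_zX(t,w)=LM .
\]
So the $\C((t))$-span $V$ of the columns of $M$ is stable under $\nabla$.

The rows of $M$ indexed by $I$ form $t^k$ times the identity matrix. Hence a vector of $V$ is determined by its coordinates in $I$. Let $a\in I$, and project the column $M_a$ onto the block of $a$. The projection lies in $V$ by Lemma~\ref{split}, and it has the same coordinates in $I$ as $M_a$. So it equals $M_a$. In other words, $(\partial\Phi_b/\partial z_a)(t,w)=0$ whenever $b$ and $a$ are in different blocks. By freeness, $\Phi_b$ does not depend on such a variable $z_a$.

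Consequently, for every index $b$,
\[
Z_b\in\big\langle Z_a: a\in I,\ a\text{ in the block of }b\big\rangle .
\]
By Lemma~\ref{one}, this is possible only if $b\in I$. Thus $u=Z$, and $Z$ is free. This proves Theorem~\ref{thmB}, and with it Theorem~\ref{main}.\qed

\end{document}
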